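\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
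\newcommand{\sL}{\mathsf{L}}
\newcommand{\vol}{|\Lambda_l|}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\res}{\boldsymbol{\rho}}
\newcommand{\con}{\boldsymbol{\sigma}}

\begin{document}

\title{Microscopic Ohm and Joule's Laws for Free Lattice Fermions:
A One--Particle Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru, de Siqueira Pedra and Hertling showed that free lattice fermions at
thermal equilibrium obey Ohm and Joule's laws in every box, with errors that
are uniform in the size of the box and in the static potential, and that the
response is governed by a positive conductivity measure. We give a short,
self--contained proof. The measure comes from the spectral theorem on
Hilbert--Schmidt operators. The error estimates come from one Duhamel formula,
used twice in trace norm. No series expansion, decay estimate or modular theory
is needed. We also settle the dependence on the temperature. The
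temperature--independent bound on the total mass of the measure, asserted in
the original paper, holds in dimension one and is false in every higher
dimension. There, the best bound for a given box is of the order of the inverse
temperature.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the microscopic theory of conduction developed by Bru, de
Siqueira Pedra and Hertling in \cite{OhmI,OhmII}. Free fermions on
$\mathbb{Z}^d$ start at thermal equilibrium in a bounded static potential, and
an electric field of strength $\eta$ acts for a finite time in a region of
diameter of order $l$. The main results of \cite{OhmII}, its Theorems 3.1, 3.3,
4.1 and 4.7, say that the current density is linear in $\eta$ up to
$\cO(\eta^2)$, that the heat is quadratic up to $\cO(\eta^3l^d)$, and that both
are described by a positive measure on frequencies. The difficulty is that the
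errors must be uniform in the volume, the potential, the temperature and the
time of observation.

In \cite{OhmII}, uniformity is obtained from Dyson--Phillips series and from the
tree--decay bounds on multi--commutators of \cite{OhmI}. The measure is built
from the Duhamel two--point function by modular theory. The only other proof of
these estimates that we know is that of \cite{OhmV,LR}. It rests on
Lieb--Robinson bounds for multi--commutators and also covers interacting
fermions, which the present argument does not.

Conductivity measures go back to Klein, Lenoble and M\"uller
\cite{KLM,KM,KM2}, who work with the Anderson model and the trace per unit
volume, in the framework of \cite{BGKS}. Section \ref{sec:measure} transfers
their construction to a fixed potential and the ordinary trace. The joint
spectral measure of left and right multiplication, the difference quotient of
the Fermi function, and the use of a non--zero commutator to prove
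non--triviality are their ideas. The passage from the algebraic to the
one--particle setting is standard and is spelled out for this model in
\cite{ABPR}. It is also customary to control the deviation from a stationary
density matrix by Duhamel's formula in Schatten norms, see \cite{CS,LS}.

What we add is the observation that these tools already give the uniform
estimates. On the one--particle space, the perturbation has operator norm
$\cO(\eta)$ and trace norm $\cO(\eta l^d)$. In a product of such operators only
one factor has to be measured in trace norm, so the volume appears only once.
The unperturbed dynamics preserves both norms, so the potential and the time
of observation drop out. The resulting bounds hold for all $\eta\in\R$.

We prove all four theorems, using no result of \cite{OhmI,OhmII}. Two statements
of \cite{OhmII} need to be amended:

\begin{itemize}
\item Its Theorem 3.1 bounds the total mass of the measure uniformly in all
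parameters, the inverse temperature $\beta$ included. We prove this for $d=1$.
For $d\geq2$ we prove uniformity in all parameters except $\beta$, and show by
a counterexample that uniformity in $\beta$ fails. The first moment and all
error terms are uniform in $\beta$ in every dimension.

\item One term of its Theorem 4.1 (d) has a sign that does not match the
definitions. See Remark \ref{rem:sign}.
\end{itemize}

The main assertions are Theorems \ref{thm:measure} and \ref{thm:beta}
(conductivity measure), \ref{thm:ohm} (Ohm's law), and \ref{thm:joule} and
\ref{thm:joule2} (Joule's law). The plan is the following:

\begin{itemize}
\item Section \ref{sec:setup} fixes the model.
\item Sections \ref{sec:ohm} and \ref{sec:joule} define currents and energies
and state the two laws. The resistivity form of Joule's law is proven on the
spot.
\item Section \ref{sec:proofs} proves Theorems \ref{thm:measure},
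\ref{thm:joule} and \ref{thm:ohm}.
\item Appendix \ref{sec:app} proves Theorem \ref{thm:beta}, on low temperatures.
\end{itemize}

\begin{notation}[Constants and norms]\mbox{}\newline
The letter $D$ stands for finite constants that depend only on the dimension
and on the profile of the field, that is, on $\mathbf{A}$ or
$(\mathcal{A},\vec w)$ below. We write $\cO(z)$ for a quantity bounded by $D|z|$
for all $\eta\in\R$, $l,\beta>0$, $\omega\in\Omega$, $\lambda\geq0$ and
$t\geq t_0$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$, and $\langle b,c\rangle_2:=\tr(b^*c)$.
\end{notation}

\section{Setup of the Problem\label{sec:setup}}

The model is that of \cite{OhmII}. We omit the parameters
$l,\beta,\omega,\lambda,\eta$ from most symbols.

\subsection{Free Fermions at Equilibrium}

Let $\{\mathfrak{e}_x\}$ and $\{e_k\}$ be the canonical bases of
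$\ell^2(\mathbb{Z}^d)$ and $\R^d$, and write
$b(x,y):=\langle\mathfrak{e}_x,b\,\mathfrak{e}_y\rangle$. The oriented bonds and
the boxes are
\[
\fK:=\{(x,y)\in\mathbb{Z}^d\times\mathbb{Z}^d:|x-y|=1\},\qquad
\Lambda_l:=\mathbb{Z}^d\cap[-l,l]^d .
\]
The Laplacian $\Delta_\dd$ has entries $2d$ on the diagonal, $-1$ on $\fK$ and
$0$ elsewhere. For $\omega\in\Omega:=[-1,1]^{\mathbb{Z}^d}$, let $V_\omega$ be
multiplication by $\omega$. Given $\lambda\geq0$ and $\beta>0$, set
\[
h:=\Delta_\dd+\lambda V_\omega,\qquad
f(u):=\frac1{1+\ee^{\beta u}},\qquad
\gamma:=f(h),\qquad
\alpha_t(b):=\ee^{ith}b\,\ee^{-ith}.
\]
The CAR algebra is generated by annihilation operators $a(\psi)$,
$\psi\in\ell^2(\mathbb{Z}^d)$, and $a_x:=a(\mathfrak{e}_x)$. The dynamics is
$\tau_t(a(\psi))=a(\ee^{ith}\psi)$. The equilibrium state $\varrho$ is the
gauge--invariant quasi--free state with
$\varrho(a^*(\psi)a(\psi'))=\langle\psi',\gamma\psi\rangle$.

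\subsection{Electric Fields}

The field enters through its integrals $\bE_t(\bx)$ along the bonds
$\bx=(x,y)\in\fK$. Two cases occur.

\begin{itemize}
\item \emph{General fields.} For
$\mathbf{A}\in C_0^\infty(\R\times\R^d;(\R^d)^*)$, put
$\mathbf{A}_l(t,x):=\mathbf{A}(t,x/l)$ and
\[
\bE_t(\bx):=-\int_0^1[\partial_t\mathbf{A}_l(t,ry+(1-r)x)](y-x)\,\dd r .
\]
\item \emph{Homogeneous fields in $\Lambda_l$.} For
$\mathcal{A}\in C_0^\infty(\R;\R)$ and $\vec w\in\R^d$, put
$\cE_t:=-\partial_t\mathcal{A}_t$ and
\[
\bE_t(x,x+e_k)=-\bE_t(x+e_k,x):=w_k\,\cE_t\,\mathbf{1}[x\in\Lambda_l].
\]
The convention at the boundary of the box is that of
\cite[Section 5.2.2]{OhmII}.
\end{itemize}

Let $[t_0,t_1]$ contain the time support of $\mathbf{A}$ or $\mathcal{A}$, and set
$\varphi_t(\bx):=\int_{t_0}^t\bE_s(\bx)\,\dd s$. We use only the following
property, which is evident in both cases:

\begin{itemize}
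\item[(F)] $\varphi_t(\bx)$ and $\bE_t(\bx)$ are smooth in $t$, odd under reversal
of the bond, and bounded by $D$. They vanish for $t\notin[t_0,t_1]$, and outside
a fixed set of at most $D\vol$ bonds.
\end{itemize}

A field of strength $\eta$ multiplies $\Delta_\dd(x,y)$ by the phase
$\ee^{-i\eta\varphi_t(x,y)}$. The Hamiltonian becomes $h+\sW_t$, where
\begin{equation}
\sW_t(x,y):=1-\ee^{-i\eta\varphi_t(x,y)},\qquad(x,y)\in\fK, \label{W}
\end{equation}
and all other entries are zero. Let $U_t$ solve
$i\partial_tU_t=(h+\sW_t)U_t$ with $U_{t_0}=\mathbf{1}$. The state $\rho_t$ at
time $t\geq t_0$ is the composition of $\varrho$ with the automorphism
$a(\psi)\mapsto a(U_t^*\psi)$. We put $\gamma_t:=U_t\gamma U_t^*$.

\subsection{Reduction to One Particle}

Define $\dd\Gamma$ on operators of finite rank by linear extension of
$\dd\Gamma(|\psi\rangle\langle\psi'|):=a^*(\psi)a(\psi')$. The definitions and the
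CAR, applied to operators of rank one, give
\begin{equation}
\begin{gathered}
\varrho(\dd\Gamma(b))=\tr(\gamma b),\qquad\rho_t(\dd\Gamma(b))=\tr(\gamma_tb),\\
\tau_t(\dd\Gamma(b))=\dd\Gamma(\alpha_t(b)),\qquad
[\dd\Gamma(b),\dd\Gamma(c)]=\dd\Gamma([b,c]).
\end{gathered}\label{dict}
\end{equation}
Nothing else about the many--body system will be used.

\section{Microscopic Ohm's Law\label{sec:ohm}}

\subsection{Current and Adjacency Observables}

For $\bx=(x,y)\in\fK$, let
\[
\sI_\bx:=i\big(|\mathfrak{e}_y\rangle\langle\mathfrak{e}_x|
-|\mathfrak{e}_x\rangle\langle\mathfrak{e}_y|\big),\qquad
\sP_\bx:=-|\mathfrak{e}_y\rangle\langle\mathfrak{e}_x|
-|\mathfrak{e}_x\rangle\langle\mathfrak{e}_y| .
\]
The paramagnetic current and adjacency observables are
$I_\bx:=\dd\Gamma(\sI_\bx)$ and $P_\bx:=\dd\Gamma(\sP_\bx)$. The diamagnetic
current observable at time $t$ is
\begin{equation}
I^{\mathrm{dia}}_{\bx,t}
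:=-2\,\mathrm{Im}\big((\ee^{i\theta}-1)a_y^*a_x\big)
=(\cos\theta-1)I_\bx+(\sin\theta)P_\bx,\qquad\theta:=-\eta\varphi_t(\bx).
\label{dia}
\end{equation}
For $k\in\{1,\dots,d\}$, we sum over the box:
\[
j_k:=\sum_{x\in\Lambda_l}\sI_{(x+e_k,x)},\qquad
p_k:=\sum_{x\in\Lambda_l}\sP_{(x+e_k,x)},\qquad
\mathbb{I}_k:=\dd\Gamma(j_k)-\tr(\gamma j_k)\mathbf{1}.
\]
Both $j_k$ and $p_k$ have operator norm at most $2$ and trace norm at most
$2\vol$. Moreover, $\langle j_k,j_q\rangle_2=2\vol\delta_{k,q}$.

\subsection{Transport Coefficients and Conductivity Measure}

The transport coefficients of bonds and of the box are
\begin{align*}
\sigma_\pp(\bx,\by,t)&:=\int_0^t\varrho\big(i[I_\by,\tau_s(I_\bx)]\big)\dd s,&
\sigma_\dd(\bx)&:=\varrho(P_\bx),\\
\{\Xi_\pp(t)\}_{k,q}&:=\frac1\vol\int_0^t
\varrho\big(i[\mathbb{I}_k,\tau_s(\mathbb{I}_q)]\big)\dd s,&
\{\Xi_\dd\}_{k,q}&:=\frac{\delta_{k,q}}\vol\tr(\gamma p_k).
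\end{align*}
Let $\mathcal{B}_+(\R^d)$ be the cone of real symmetric positive semi--definite
$d\times d$ matrices. For a measure $\mu$ with values in this cone,
$\|\mu\|_{\mathrm{op}}$ is its total variation measure for the operator norm. It
is dominated by the scalar measure $\mathrm{Trace}\,\mu$.

\begin{satz}[Conductivity measure]\label{thm:measure}\mbox{}\newline
For all $l,\beta>0$, $\omega\in\Omega$ and $\lambda\geq0$, there is a
$\mathcal{B}_+(\R^d)$--valued measure $\mu_\pp$ on $\R$, invariant under
$\nu\mapsto-\nu$, such that
\begin{equation}
\Xi_\pp(t)=\int_\R(\cos(t\nu)-1)\,\mu_\pp(\dd\nu),\qquad t\in\R. \label{cos}
\end{equation}
The matrix $\mu_\pp(\R\backslash\{0\})$ is positive definite,
$\mu_\pp(\{0\})=0$, and
\begin{equation}
\int_\R|\nu|\,\|\mu_\pp\|_{\mathrm{op}}(\dd\nu)\leq2d,\qquad
\|\mu_\pp\|_{\mathrm{op}}(\R)\leq\frac{\beta d}2 . \label{bounds}
\end{equation}
\end{satz}

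\begin{proof}
See Section \ref{sec:measure}.
\end{proof}

The factor $\beta$ in (\ref{bounds}) can be dropped exactly when $d=1$:

\begin{satz}[Total mass at low temperature]\label{thm:beta}\mbox{}\newline
\emph{(i)} If $d=1$, then $\mu_\pp(\R)\leq2$ for all $l,\beta,\omega,\lambda$.
\newline
\emph{(ii)} If $d\geq2$, then, for all $l,\beta>0$,
\[
\sup_{\omega\in\Omega,\ \lambda\geq0}\{\mu_\pp(\R\backslash\{0\})\}_{1,1}
\geq\frac\beta{8\vol}.
\]
\end{satz}

\begin{proof}
See Appendix \ref{sec:app}.
\end{proof}

No other choice of the measure avoids (ii), because (\ref{cos}) forces
$-\mu_\pp(\R\backslash\{0\})$ to be the Ces\`aro limit of $\Xi_\pp$. The factor
$\beta$ is lost in \cite[Theorem A.4]{OhmII}. That theorem bounds
$\int_0^\beta\varrho(B\tau_{is}(B))\dd s$ by $\varrho(B^2)$ for $B=B^*$, whereas for
$B=\mathbf{1}$ these two numbers are $\beta$ and $1$.

\subsection{Linear Response of Currents}

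For a homogeneous field, the paramagnetic and diamagnetic current densities are
the vectors with components
\[
\{\mathbb{J}_\pp(t)\}_k:=\frac{\rho_t(\mathbb{I}_k)}\vol,\qquad
\{\mathbb{J}_\dd(t)\}_k:=\frac1\vol\sum_{x\in\Lambda_l}
\rho_t\big(I^{\mathrm{dia}}_{(x+e_k,x),t}\big).
\]

\begin{satz}[Ohm's law]\label{thm:ohm}\mbox{}\newline
For any $\vec w\in\R^d$ and $\mathcal{A}\in C_0^\infty(\R;\R)$,
\[
\mathbb{J}_\pp(t)=\eta\int_{t_0}^t\Xi_\pp(t-s)\vec w\,\cE_s\,\dd s+\cO(\eta^2),
\qquad
\mathbb{J}_\dd(t)=\eta\,\Xi_\dd\vec w\int_{t_0}^t\cE_s\,\dd s+\cO(\eta^2),
\]
uniformly in $l,\beta>0$, $\omega\in\Omega$, $\lambda\geq0$ and $t\geq t_0$.
\end{satz}

\begin{proof}
See Section \ref{sec:current}.
\end{proof}

\section{Microscopic Joule's Law\label{sec:joule}}

\subsection{Energy Increments}

Let $h_L:=\mathbf{1}_{\Lambda_L}h\mathbf{1}_{\Lambda_L}$, $H_L:=\dd\Gamma(h_L)$ and
$W_t:=\dd\Gamma(\sW_t)$. The internal energy increment (identified with the heat
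production in \cite{OhmI}), the potential energy, and the paramagnetic and
diamagnetic energies are
\begin{align*}
\mathbf{S}(t)&:=\lim_{L\to\infty}(\rho_t-\varrho)(H_L),&
\mathbf{P}(t)&:=\rho_t(W_t),\\
\mathfrak{I}_\pp(t)&:=\lim_{L\to\infty}(\rho_t-\varrho)(H_L+W_t),&
\mathfrak{I}_\dd(t)&:=\varrho(W_t).
\end{align*}
They will be expressed through the linear bond currents
\[
J_\pp(t,\bx):=\frac12\int_{t_0}^t\sum_{\by\in\fK}
\sigma_\pp(\bx,\by,t-s)\bE_s(\by)\,\dd s,\qquad
J_\dd(t,\bx):=\sigma_\dd(\bx)\varphi_t(\bx).
\]

\begin{satz}[Joule's law for fields]\label{thm:joule}\mbox{}\newline
For general as well as homogeneous fields, the above limits exist and
\begin{align}
\mathfrak{I}_\pp(t)&=\frac{\eta^2}2\int_{t_0}^t\sum_{\bx\in\fK}
J_\pp(s,\bx)\bE_s(\bx)\,\dd s+\cO(\eta^3\vol),\tag{p}\\
\mathfrak{I}_\dd(t)&=-\frac\eta2\sum_{\bx\in\fK}\varrho(I_\bx)\varphi_t(\bx)
-\frac{\eta^2}4\sum_{\bx\in\fK}J_\dd(t,\bx)\varphi_t(\bx)+\cO(\eta^3\vol),\tag{d}\\
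\mathbf{S}(t)&=\mathfrak{I}_\pp(t)-\frac{\eta^2}2\sum_{\bx\in\fK}
J_\pp(t,\bx)\varphi_t(\bx)+\cO(\eta^3\vol),\tag{Q}\\
\mathbf{P}(t)&=\mathfrak{I}_\dd(t)+\frac{\eta^2}2\sum_{\bx\in\fK}
J_\pp(t,\bx)\varphi_t(\bx)+\cO(\eta^3\vol),\tag{P}
\end{align}
uniformly in $l,\beta>0$, $\omega\in\Omega$, $\lambda\geq0$ and $t\geq t_0$.
\end{satz}

\begin{proof}
See Section \ref{sec:energy}.
\end{proof}

\begin{bemerkung}[Conventions]\label{rem:sign}\mbox{}\newline
The volume is written $l^d$ in \cite{OhmII}, which is comparable to $\vol$ for
$l\geq1$. The second term of \emph{(d)} is printed there with a plus sign. With
$\sigma_\dd(\bx)=\varrho(P_\bx)$ the sign is minus, in agreement with
\cite[Lemma 5.11]{OhmII}. The printed formula corresponds to the opposite
convention $\sigma_\dd(\bx)=-\varrho(P_\bx)$. The first term of \emph{(d)} is kept
for comparison only. It is zero, since $\gamma$ is real and symmetric.
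\end{bemerkung}

\subsection{Resistivity}

Fix $\vec w\in\R^d$. Let $\cS_0$ be the space of real Schwartz functions with
zero integral, and $\cS_0^*$ its dual. For $\cE,\cF\in\cS_0$, set
\[
\langle\cJ_\cE,\cF\rangle:=\frac12\int_{\R^2}
\langle\vec w,\Xi_\pp(s-s')\vec w\rangle\,\cE_s\cF_{s'}\,\dd s\,\dd s',\qquad
\bQ(\cE):=\langle\cJ_\cE,\cE\rangle .
\]
By Theorem \ref{thm:measure}, $\Xi_\pp$ is bounded and even. Hence
$\cJ_\cE\in\cS_0^*$ and $\langle\cJ_\cE,\cF\rangle=\langle\cJ_\cF,\cE\rangle$. With
$\hat\cE_\nu:=\int\ee^{-i\nu s}\cE_s\dd s$, Equation (\ref{cos}) gives
\[
\bQ(\cE)=\frac12\int_\R|\hat\cE_\nu|^2\,
\langle\vec w,\mu_\pp(\dd\nu)\vec w\rangle\geq0 .
\]
For a homogeneous field and $t\geq t_1$, Assertions (p) and (Q) read
$\mathbf{S}(t)=\eta^2\vol\bQ(\cE)+\cO(\eta^3\vol)$. So $\bQ$ is the heat per unit
volume at leading order. Its Legendre--Fenchel transform is normalized as
\[
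\bQ^*(\cJ):=\sup_{\cF\in\cS_0}\{2\langle\cJ,\cF\rangle-\bQ(\cF)\},\qquad
\cJ\in\cS_0^*.
\]
The conductivity and the resistivity are the set--valued maps
$\con:=\frac12\partial\bQ$ and $\res:=\frac12\partial\bQ^*$. Explicitly, for
$\cE\in\cS_0$ and $\cJ\in\cS_0^*$,
\begin{align}
\cJ\in\con(\cE)&\iff\bQ(\cF)\geq\bQ(\cE)+2\langle\cJ,\cF-\cE\rangle
&&\text{for all }\cF\in\cS_0,\label{sub1}\\
\cE\in\res(\cJ)&\iff\bQ^*(\cJ')\geq\bQ^*(\cJ)+2\langle\cJ'-\cJ,\cE\rangle
&&\text{for all }\cJ'\in\cS_0^*.\label{sub2}
\end{align}
The domain $\mathrm{Dom}(\res)$ consists of the currents with
$\res(\cJ)\neq\emptyset$. We call $\res$ \emph{linear} if its domain is a subspace
on which $\res$ is additive and commutes with non--zero scalars, and
$0\in\res(0)$.

\begin{satz}[Joule's law for currents]\label{thm:joule2}\mbox{}\newline
\emph{(i)} $\res$ is linear, and $\con(\res(\cJ))=\{\cJ\}$ for
$\cJ\in\mathrm{Dom}(\res)$.\newline
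\emph{(ii)} $\{\bQ^*(\cJ)\}=\langle\cJ,\res(\cJ)\rangle=\bQ(\res(\cJ))$ for
$\cJ\in\mathrm{Dom}(\res)$.\newline
\emph{(iii)} There is a positive symmetric bilinear form $(\cdot,\cdot)^*$ on
$\mathrm{Dom}(\res)$ with $\bQ^*(\cJ)=(\cJ,\cJ)^*$ and
$\langle\cJ_1,\res(\cJ_2)\rangle=\{(\cJ_1,\cJ_2)^*\}$.
\end{satz}

\begin{proof}
Completing the square gives
$2\langle\cJ_\cE,\cF\rangle-\bQ(\cF)=\bQ(\cE)-\bQ(\cF-\cE)$. Therefore
$\bQ^*(\cJ_\cE)=\bQ(\cE)$ and $\cJ_\cE\in\con(\cE)$. Testing (\ref{sub1}) at
$\cE+s\cF$, with $s\to0^\pm$, shows that $\con(\cE)=\{\cJ_\cE\}$.

If $\cJ=\cJ_\cE$, the right side of the inequality in (\ref{sub2}) is
$2\langle\cJ',\cE\rangle-\bQ(\cE)$, so $\cE\in\res(\cJ)$. Conversely, let
$\cE\in\res(\cJ)$. The choice $\cJ'=\cJ_\cE$ gives
$\bQ^*(\cJ)\leq2\langle\cJ,\cE\rangle-\bQ(\cE)$, which is the inequality in
(\ref{sub1}). Hence $\cJ=\cJ_\cE$.

Thus $\res(\cJ)$ is the preimage of $\cJ$ under the linear map
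$\cE\mapsto\cJ_\cE$. This gives (i), and (ii) follows from
$\bQ^*(\cJ_\cE)=\bQ(\cE)$. For (iii), put
$(\cJ_\cE,\cJ_\cF)^*:=\langle\cJ_\cE,\cF\rangle=\langle\cJ_\cF,\cE\rangle$. The two
expressions show that this number depends only on $\cJ_\cE$ and $\cJ_\cF$.
\end{proof}

\section{Technical Proofs\label{sec:proofs}}

\subsection{The Paramagnetic Coefficient as a Spectral Integral\label{sec:measure}}

We prove Theorem \ref{thm:measure}. The maps $b\mapsto hb$ and $b\mapsto bh$ are
commuting bounded self--adjoint operators on the space of Hilbert--Schmidt
operators. Let $\Pi$ be their joint spectral measure on $\R^2$, and put
\[
m_{k,q}(Z):=\vol^{-1}\langle j_q,\Pi(Z)j_k\rangle_2 .
\]
Then $m(\R^2)$ is twice the identity matrix and, for bounded Borel functions
$F,G$,
\begin{equation}
\tr\big(j_qF(h)j_kG(h)\big)=\vol\int F(u)G(v)\,m_{k,q}(\dd u,\dd v). \label{m}
\end{equation}
The entries of $h$ are real and those of $j_k$ are imaginary, so this trace is
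real for real $F,G$. Hence $m(Z)$ is a real Gram matrix and lies in
$\mathcal{B}_+(\R^d)$. Since $m_{k,q}=m_{q,k}$, cyclicity of the trace shows that
$m$ is invariant under $u\leftrightarrow v$.

By (\ref{dict}), (\ref{m}) and this invariance,
\begin{align*}
\vol^{-1}\varrho\big(i[\mathbb{I}_k,\tau_s(\mathbb{I}_q)]\big)
&=\int i\big(f(u)-f(v)\big)\ee^{-is(u-v)}\,\dd m_{k,q}\\
&=\int\big(f(u)-f(v)\big)\sin(s(u-v))\,\dd m_{k,q}.
\end{align*}
Integration over $s\in[0,t]$ yields (\ref{cos}), where $\mu_\pp$ is the image under
$(u,v)\mapsto u-v$ of the measure $g\,m$, with
\[
g(u,v):=\frac{f(v)-f(u)}{u-v}\quad\text{for }u\neq v,\qquad g(u,u):=0 .
\]
The function $g$ is symmetric and satisfies $0\leq g\leq\beta/4$ and
$|u-v|g\leq1$. So $\mu_\pp$ is even and $\mathcal{B}_+(\R^d)$--valued, has no atom
at $0$, and obeys (\ref{bounds}).

Finally, let $\vec w\neq0$ and $j:=\sum_kw_kj_k$. Off the diagonal, $g>0$. If
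$\langle\vec w,\mu_\pp(\R)\vec w\rangle$ were zero, the spectral measure of $j$ would
thus be carried by the diagonal, that is, $hj=jh$. But $j$ is non--zero and has
finitely many non--zero entries. Choose $j(x,y)\neq0$ with the first coordinate
of $x$ maximal. Then $(hj)(x+e_1,y)=-j(x,y)$, whereas $(jh)(x+e_1,y)=0$. This
contradiction completes the proof.

\subsection{Trace--Norm Bounds and Uniform Responses}

\subsubsection{Response of the Density Matrix}

The part of $\sW_t$ that is linear in $\eta$ is $\eta\sL_t$, where
\[
\sL_t:=-\frac12\sum_{\bx\in\fK}\varphi_t(\bx)\sI_\bx,\qquad\text{that is,}\qquad
\sL_t(x,y)=i\varphi_t(x,y)\quad\text{on }\fK.
\]
Consider a matrix supported on $\fK$ with at most $N$ non--zero entries, each of
modulus at most $c$. Its operator norm is at most $2dc$, by the Schur test. Its
trace norm is at most $Nc$, by the triangle inequality. Hence (F) and
(\ref{W}), with $|\ee^{i\theta}-1|\leq|\theta|$ and
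$|\ee^{i\theta}-1-i\theta|\leq\theta^2/2$, give
\begin{equation}
\begin{aligned}
\|\sW_t\|&=\cO(\eta),&
\|\sW_t-\eta\sL_t\|+\|\dot\sW_t-\eta\dot\sL_t\|&=\cO(\eta^2),\\
\|\sW_t\|_1&=\cO(\eta\vol),&
\|\sW_t-\eta\sL_t\|_1&=\cO(\eta^2\vol),
\end{aligned}\label{norms}
\end{equation}
as well as $\|\sL_t\|+\|\dot\sL_t\|=\cO(1)$. Dots denote time derivatives. All
these operators vanish for $t\notin[t_0,t_1]$.

The next lemma is the source of all the uniformity in Theorems \ref{thm:ohm} and
\ref{thm:joule}.

\begin{lemma}[Linear response in trace norm]\label{lem:key}\mbox{}\newline
The operators
\[
X_t:=\gamma_t-\gamma,\qquad
Y_t:=-i\int_{t_0}^t\alpha_{s-t}\big([\sL_s,\gamma]\big)\,\dd s
\]
are trace class, with $\|X_t\|_1=\cO(\eta\vol)$ and
$\|X_t-\eta Y_t\|_1=\cO(\eta^2\vol)$.
\end{lemma}

\begin{proof}
We have $\dot\gamma_s=-i[h+\sW_s,\gamma_s]$ and $\alpha_s(\gamma)=\gamma$.
Integrating the derivative of $s\mapsto\alpha_{s-t}(\gamma_s)$ gives Duhamel's
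formula
\begin{equation}
X_t=-i\int_{t_0}^t\alpha_{s-t}\big([\sW_s,\gamma_s]\big)\,\dd s . \label{duhamel}
\end{equation}
Its integrand, like that of $Y_t$, is continuous in trace norm. The maps
$\alpha_s$ preserve this norm and $\|\gamma_s\|\leq1$, so
\[
\|X_t\|_1\leq2\int_{t_0}^{t_1}\|\sW_s\|_1\,\dd s=\cO(\eta\vol).
\]
Now insert $\gamma_s=\gamma+X_s$ in (\ref{duhamel}) and use the bound just
obtained:
\[
\|X_t-\eta Y_t\|_1\leq2\int_{t_0}^{t_1}
\big(\|\sW_s-\eta\sL_s\|_1+\|\sW_s\|\,\|X_s\|_1\big)\dd s=\cO(\eta^2\vol).
\]
\end{proof}

To identify $Y_t$, write $\sL_s$ as the integral of its derivative. For bounded
$b$, cyclicity of the trace and Fubini's theorem give Kubo's formula
\begin{equation}
\tr(Y_tb)=\int_{t_0}^t\tr\big(\gamma\,i[\sL_s,\alpha_{t-s}(b)]\big)\dd s
=\int_{t_0}^t\dd s\int_0^{t-s}\dd r\,
\tr\big(\gamma\,i[\dot\sL_s,\alpha_r(b)]\big). \label{kubo}
\end{equation}
Since $\dot\sL_s=-\frac12\sum_\by\bE_s(\by)\sI_\by$, it follows from (\ref{dict})
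that
\begin{equation}
\tr(Y_t\sI_\bx)=-J_\pp(t,\bx). \label{bond}
\end{equation}

\subsubsection{Response of the Energies\label{sec:energy}}

We prove Theorem \ref{thm:joule}. The operators $h_L$ are bounded by $\|h\|$ and
converge strongly to $h$, and $X_t$ is trace class. So the limits exist and
\begin{equation}
\mathbf{S}(t)=\tr(X_th),\qquad
\mathbf{P}(t)-\mathfrak{I}_\dd(t)=\mathfrak{I}_\pp(t)-\mathbf{S}(t)=\tr(X_t\sW_t).
\label{energies}
\end{equation}
The operator $h$, whose norm grows with $\lambda$, is eliminated by the energy
balance. Indeed, by (\ref{duhamel}) and cyclicity,
\[
\partial_t\tr(X_th)=-i\tr\big([\sW_t,\gamma_t]h\big)=-\tr(\dot\gamma_t\sW_t)
=-\tr(\dot X_t\sW_t).
\]
Adding $\partial_t\tr(X_t\sW_t)$ and integrating, we obtain
\begin{equation}
\mathfrak{I}_\pp(t)=\int_{t_0}^t\tr(X_s\dot\sW_s)\,\dd s . \label{work}
\end{equation}
By Lemma \ref{lem:key} and (\ref{norms}),
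\[
\tr(X_s\sW_s)-\eta^2\tr(Y_s\sL_s)
=\tr\big(X_s(\sW_s-\eta\sL_s)\big)+\eta\tr\big((X_s-\eta Y_s)\sL_s\big)
=\cO(\eta^3\vol).
\]
The same holds with $\dot\sW_s,\dot\sL_s$ in place of $\sW_s,\sL_s$, and both errors
vanish for $s>t_1$. By (\ref{bond}),
\[
\tr(Y_s\sL_s)=\frac12\sum_{\bx\in\fK}J_\pp(s,\bx)\varphi_s(\bx),\qquad
\tr(Y_s\dot\sL_s)=\frac12\sum_{\bx\in\fK}J_\pp(s,\bx)\bE_s(\bx).
\]
Thus (\ref{energies}) gives (Q) and (P), and (\ref{work}) gives (p). For (d),
rewrite (\ref{W}) as
\[
\sW_t=\frac12\sum_{\bx\in\fK}\Big(-\sin(\eta\varphi_t(\bx))\,\sI_\bx
+\big(\cos(\eta\varphi_t(\bx))-1\big)\sP_\bx\Big),
\]
take the trace against $\gamma$, and expand sine and cosine to second order. Each
of the at most $D\vol$ non--zero terms contributes an error $\cO(\eta^3)$.

\subsubsection{Response of the Currents\label{sec:current}}

We prove Theorem \ref{thm:ohm}. Since $\|j_k\|\leq2$, Lemma \ref{lem:key} gives
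\[
\{\mathbb{J}_\pp(t)\}_k=\vol^{-1}\tr(X_tj_k)
=\eta\vol^{-1}\tr(Y_tj_k)+\cO(\eta^2).
\]
For a homogeneous field, $\dot\sL_s=\cE_s\sum_qw_qj_q$. So (\ref{kubo}) becomes
\[
\vol^{-1}\tr(Y_tj_k)=\int_{t_0}^t\sum_q\{\Xi_\pp(t-s)\}_{q,k}\,w_q\,\cE_s\,\dd s .
\]
The matrix $\Xi_\pp$ is symmetric by (\ref{cos}), which proves the first
assertion. For the second, (\ref{dia}) applies with
$\theta=\eta w_k\int_{t_0}^t\cE_s\dd s=\cO(\eta)$ and yields
\[
\vol\,\{\mathbb{J}_\dd(t)\}_k
=(\cos\theta-1)\tr(\gamma_tj_k)+(\sin\theta)\big(\tr(\gamma p_k)+\tr(X_tp_k)\big).
\]
The first two traces are at most $2\vol$ in modulus, and the third is
$\cO(\eta\vol)$. The right side is therefore
$\theta\tr(\gamma p_k)+\cO(\eta^2\vol)$, as claimed.

\appendix

\section{The Total Mass at Low Temperature\label{sec:app}}

We prove Theorem \ref{thm:beta}, keeping the notation of Section
\ref{sec:measure}.

\subsection{Dimension One}

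The argument is a form of the $f$--sum rule. Let $T:=\int g\,\dd\Pi$, a bounded
operator on the Hilbert--Schmidt space, so that
$\vol\mu_\pp(\R)=\langle j_1,Tj_1\rangle_2$. View a finitely supported real
function $\chi$ on $\mathbb{Z}$ as a multiplication operator, and put
$j_\chi:=i[\chi,h]$. This matrix is supported on $\fK$, where
$j_\chi(x,y)=i(\chi(y)-\chi(x))$. From $(v-u)g(u,v)=f(u)-f(v)$ we get
$Tj_\chi=i[\gamma,\chi]$. Hence
\[
\langle j_\chi,Tj_\chi\rangle_2
=\sum_{(x,y)\in\fK}\gamma(x,y)\,(\chi(y)-\chi(x))^2\leq\|j_\chi\|_2^2 .
\]
Choose $\chi$ with increments $\chi(x+1)-\chi(x)$ equal to $1$ on $\Lambda_l$, to
$-\vol/n$ on $n$ other sites, and to $0$ elsewhere. Then
$\|j_\chi-j_1\|_2^2=2\vol^2/n$. Letting $n\to\infty$ gives
$\langle j_1,Tj_1\rangle_2\leq\|j_1\|_2^2=2\vol$, which is (i).

\subsection{Higher Dimensions}

We use a high potential to isolate one plaquette with two levels close to the
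Fermi energy. The strong paramagnetism of such a half--filled ring of four sites
is familiar from the chemistry of antiaromatic molecules, see, e.g.,
\cite{Mallion}. Let
\[
x_0:=\lfloor l\rfloor e_2,\qquad x_1:=x_0+e_1,\qquad x_2:=x_0+e_1+e_2,\qquad
x_3:=x_0+e_2 .
\]
Fix $\varepsilon\in(0,1)$. For $\lambda\geq2d+1$, define $\omega\in\Omega$ by
$\lambda\omega(x_n)=-2d+(-1)^n\varepsilon$ on the plaquette and $\omega=1$
elsewhere. Set
\[
\psi_+:=\frac{\mathfrak{e}_{x_0}-\mathfrak{e}_{x_2}}{\sqrt2},\qquad
\psi_-:=\frac{\mathfrak{e}_{x_1}-\mathfrak{e}_{x_3}}{\sqrt2}.
\]
Because $x_0\in\Lambda_l$ and $x_3\notin\Lambda_l$, only one bond of the plaquette
occurs in $j_1$, and $\langle\psi_+,j_1\psi_-\rangle=i/2$.

The vectors $r_\pm:=(h\mp\varepsilon)\psi_\pm$ vanish on the plaquette and do not
depend on $\lambda$. In particular $V_\omega r_\pm=r_\pm$, and so
\[
(h\mp\varepsilon)(\psi_\pm-\lambda^{-1}r_\pm)
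=-\lambda^{-1}(\Delta_\dd\mp\varepsilon)r_\pm\longrightarrow0
\qquad(\lambda\to\infty).
\]
Let $E_\pm$ be the spectral projections of $h$ for the intervals
$Z_+:=(0,2\varepsilon)$ and $Z_-:=(-2\varepsilon,0)$. The last display implies
$E_\pm\psi_\pm\to\psi_\pm$. By (\ref{m}),
\[
\vol\,m_{1,1}(Z_+\times Z_-)=\|E_+j_1E_-\|_2^2
\geq|\langle E_+\psi_+,j_1E_-\psi_-\rangle|^2\longrightarrow\frac14 .
\]
The rectangle $Z_-\times Z_+$ has the same measure. On both rectangles
$g\geq|f'(2\varepsilon)|$, by the mean value theorem. Therefore
\[
\liminf_{\lambda\to\infty}\,\{\mu_\pp(\R\backslash\{0\})\}_{1,1}
\geq\frac{|f'(2\varepsilon)|}{2\vol}.
\]
As $\varepsilon\to0$, the right side tends to $\beta/(8\vol)$. This proves (ii).

\begin{thebibliography}{99}

\bibitem{ABPR} N. J. B. Aza, J.-B. Bru, W. de Siqueira Pedra and
A. Ratsimanetrimanana, Accuracy of classical conductivity theory at atomic
scales for free fermions in disordered media, \emph{J. Math. Pures Appl.}
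\textbf{125} (2019) 209; arXiv:1902.05094.

\bibitem{BGKS} J.-M. Bouclet, F. Germinet, A. Klein and J. H. Schenker, Linear
response theory for magnetic Schr\"odinger operators in disordered media,
\emph{J. Funct. Anal.} \textbf{226} (2005) 301--372.

\bibitem{OhmV} J.-B. Bru and W. de Siqueira Pedra, Microscopic conductivity of
lattice fermions at equilibrium. Part II: Interacting particles,
\emph{Lett. Math. Phys.} \textbf{106} (2016) 81--107; arXiv:1702.08881.

\bibitem{LR} J.-B. Bru and W. de Siqueira Pedra, \emph{Lieb--Robinson Bounds for
Multi--Commutators and Applications to Response Theory}, Springer, 2017;
arXiv:1702.08869.

\bibitem{OhmI} J.-B. Bru, W. de Siqueira Pedra and C. Hertling, Heat production
of non--interacting fermions subjected to electric fields,
\emph{Comm. Pure Appl. Math.} \textbf{68} (2015); arXiv:1611.07706.

\bibitem{OhmII} J.-B. Bru, W. de Siqueira Pedra and C. Hertling, Microscopic
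conductivity of lattice fermions at equilibrium. Part I: Non--interacting
particles, \emph{J. Math. Phys.} \textbf{56} (2015) 051901; arXiv:1611.07730.
Numbering and quoted statements refer to the arXiv version.

\bibitem{CS} E. Canc\`es and G. Stoltz, A mathematical formulation of the random
phase approximation for crystals, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} \textbf{29} (2012); arXiv:1109.2416.

\bibitem{KLM} A. Klein, O. Lenoble and P. M\"uller, On Mott's formula for the
ac--conductivity in the Anderson model, \emph{Ann. of Math.} \textbf{166} (2007)
549--577; arXiv:math-ph/0508007.

\bibitem{KM} A. Klein and P. M\"uller, The conductivity measure for the Anderson
model, \emph{J. Math. Phys. Anal. Geom.} \textbf{4} (2008); arXiv:0709.3498.

\bibitem{KM2} A. Klein and P. M\"uller, Ac--conductivity and electromagnetic
energy absorption for the Anderson model in linear response theory,
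arXiv:1403.0286.

\bibitem{LS} M. Lewin and J. Sabin, The Hartree equation for infinitely many
particles. I. Well--posedness theory, \emph{Comm. Math. Phys.} \textbf{334}
(2015); arXiv:1310.0603.

\bibitem{Mallion} R. B. Mallion, Some comments on the use of the ``ring--current''
concept in diagnosing and defining ``aromaticity'', \emph{Pure Appl. Chem.}
\textbf{52} (1980) 1541--1548.

\end{thebibliography}

\end{document}
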